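\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem*{assertion*}{Assertion}
\newtheorem{mythm}{Theorem}\numberwithin{mythm}{section}
\newtheorem{myobs}[mythm]{Observation}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}{Question}
\newtheorem*{myclaim*}{Claim}
\theoremstyle{remark}
\newtheorem*{myrem*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\omega}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rest}{\mathbin{\restriction}}

\begin{document}

\title[There is no least $(\aleph_0,\aleph_1)$-graph]{There is no least $(\aleph_0,\aleph_1)$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper by Bowler, Geschke and Pitz asserts that under Martin's Axiom and the negation of the Continuum Hypothesis, every binary tree with tops is a subgraph of every $(\aleph_0,\aleph_1)$-graph.

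We show that this theorem is false as stated. A short argument in ZFC produces, for any $(\aleph_0,\aleph_1)$-graph, a binary tree with tops that does not contain it even as a minor.

We then prove a corrected version under the original hypotheses, using a single partial order: any binary tree with tops can be thinned out, by deleting edges, to one that embeds into each of fewer than $2^{\aleph_0}$ prescribed $(\aleph_0,\aleph_1)$-graphs. Both the thinning and the cardinal bound are necessary.
\end{abstract}

\maketitle

\section{The results}

An \emph{$(\aleph_0,\aleph_1)$-graph} is a bipartite graph with sides $A$ of size $\aleph_0$ and $B$ of size $\aleph_1$ in which each vertex of $B$ has infinitely many neighbours. It is a \emph{binary tree with tops} if $A$ can be identified with the tree $2^{<\w}$ of finite binary sequences, and $B$ with a set of branches of that tree, so that the neighbours of each $b\in B$ lie on the branch $b$. A graph $G$ is a \emph{minor} of $H$, in symbols $G\preceq H$, if $H$ has disjoint non-empty connected vertex sets $V_v$, one for each vertex $v$ of $G$, with an edge between $V_u$ and $V_v$ for every edge $uv$ of $G$. These \emph{branch sets} may be infinite.

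The $(\aleph_0,\aleph_1)$-graphs arise in the work of Halin \cite{Halin} as obstructions to \emph{normal spanning trees}, the rooted spanning trees in whose tree order any two adjacent vertices of the graph are comparable. Diestel and Leader \cite{DL} raised the problem of finding the minor-minimal $(\aleph_0,\aleph_1)$-graphs. Bowler, Geschke and Pitz proposed the following answer under Martin's Axiom (MA) and the negation of the Continuum Hypothesis (CH).

\begin{assertion*}[{Bowler, Geschke and Pitz, \cite[Theorem~1.1]{BGP}}]
Assume MA+$\neg$CH. If $T$ is a binary tree with tops and $H$ is an $(\aleph_0,\aleph_1)$-graph, then $H$ has a subgraph isomorphic to $T$.
\end{assertion*}

This note began as an attempt to simplify the proof of the Assertion. We give no such proof, and there can be none unless ZFC is inconsistent: the hypothesis MA+$\neg$CH is consistent relative to ZFC, while the conclusion is refutable in ZFC. It fails for every choice of $T$, and it still fails if subgraphs are replaced by minors.

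\begin{mythm}\label{thm_avoid}
For every $(\aleph_0,\aleph_1)$-graph $G$ there is a binary tree with tops $H$ such that $G\not\preceq H$.
\end{mythm}

The error in \cite{BGP} lies in its Lemma~4.3, as we explain in Section~\ref{sec_trees}. It is separate from the gap that Pitz \cite{Pitz} found in Diestel and Leader's forbidden minor characterisation of the graphs with normal spanning trees. His counterexample has no $(\aleph_0,\aleph_1)$-minor, and so does not bear on the Assertion.

The Assertion does become true if we may delete edges of $T$ after being told the host graphs, provided that there are fewer than $\cont=2^{\aleph_0}$ of them.

\begin{mythm}\label{thm_common}
Assume MA+$\neg$CH. Let $T$ and $G_i$, for $i\in I$, be $(\aleph_0,\aleph_1)$-graphs, where $|I|<\cont$. Then $T$ has an $(\aleph_0,\aleph_1)$-subgraph $T'$, with the same two sides as $T$, that embeds into every $G_i$ as a subgraph. If $T$ is a binary tree with tops, then so is $T'$.
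\end{mythm}

Neither concession can be avoided. By Theorem~\ref{thm_avoid}, we cannot require $T'=T$ even when $|I|=1$. And since MA+$\neg$CH implies $2^{\aleph_1}=\cont$, a family of size $\cont$ can contain a copy of every $(\aleph_0,\aleph_1)$-graph, in which case Theorem~\ref{thm_avoid} rules out every $T'$.

Together, the two theorems settle the problem of minimal $(\aleph_0,\aleph_1)$-graphs under Martin's Axiom, in the opposite direction to \cite{BGP}.

\begin{mycor}\label{cor_nominimal}
Assume MA+$\neg$CH. Every $(\aleph_0,\aleph_1)$-graph $G$ has an $(\aleph_0,\aleph_1)$-subgraph $G'$ with $G\not\preceq G'$. Moreover, given fewer than $\cont$ many $(\aleph_0,\aleph_1)$-graphs, some binary tree with tops has none of them as a minor.
\end{mycor}

We prove these three results in Sections~\ref{sec_avoid}, \ref{sec_MA} and~\ref{sec_minimal}. No result of \cite{BGP} is used, and borrowed ideas are credited where they occur.

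\section{Trees with tops, and common neighbours}\label{sec_trees}

We write $\N=\{0,1,2,\dots\}$, and list the countable side of a bipartition first. An \emph{embedding} of graphs is an injective map on the vertices that takes edges to edges.

Let $S$ be a countable rooted order tree whose nodes all have finite height, and let $X$ be a set of $\aleph_1$ infinite branches of $S$. Joining each $x\in X$ to all nodes on $x$ gives an $(\aleph_0,\aleph_1)$-graph $G(S,X)$ with bipartition $(S,X)$. We call the elements of $X$ its \emph{tops}.

\begin{myobs}\label{obs_binary}
Adding countably many isolated vertices turns $G(S,X)$ into a binary tree with tops.
\end{myobs}

\begin{proof}
Number the immediate successors of each node by distinct elements of $\N$. Send the root to the empty sequence, and if a node has been sent to $t$, send its successor number $j$ to $t0^j1$. This identifies $S$ with a suborder of $2^{<\w}$. Each $x\in X$ is now an infinite subset of a branch of $2^{<\w}$. Distinct tops contain incomparable nodes, so they lie in distinct branches.
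\end{proof}

\begin{myobs}\label{obs_separate}
In $G(S,X)$, every path between distinct tops $x$ and $y$ contains a node of $x\cap y$.
\end{myobs}

\begin{proof}
Let $s$ be the least node of $x\setminus y$, and let $U$ consist of the nodes $t\geq s$ and the tops containing $s$. Then $x\in U$ and $y\notin U$. Every edge leaving $U$ ends in a node strictly below $s$, and these nodes lie in $x\cap y$.
\end{proof}

\subsection*{The gap in the earlier proof}
The graphs $G(2^{<\w},X)$ are the \emph{full} binary trees with tops. Such a graph is \emph{$\aleph_1$-dense} if each node lies on $\aleph_1$ tops. The proof of the Assertion relies on \cite[Lemma~4.3]{BGP}, according to which all these $\aleph_1$-dense graphs are isomorphic under MA+$\neg$CH.

To verify the countable chain condition in that lemma, the authors take the union of two finite maps between tops, and extend a finite tree isomorphism so that it respects this union. That requires the union to preserve the heights at which branches split, which it need not do. The lemma is in fact false, by a parity example that appears, for isometries of the Cantor set, in Switzer \cite[\S2]{Switzer}.

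\begin{myobs}
There are two non-isomorphic full $\aleph_1$-dense binary trees with tops.
\end{myobs}

\begin{proof}
View branches as infinite binary sequences. For $j\in\{0,1\}$ and $t\in2^{<\w}$, choose a set $X^j_t$ of $\aleph_1$ sequences that extend $t$ and vanish at all positions $n\geq|t|$ with $n\not\equiv j\pmod 2$. Let $X^j=\bigcup_tX^j_t$.

An isomorphism from $G(2^{<\w},X^0)$ to $G(2^{<\w},X^1)$ takes tops to tops, as these are the vertices of countable degree. So it takes two elements of $X^0_\emptyset$ into the same set $X^1_t$. But tops that first differ at position $n$ have exactly $n+1$ common neighbours. This number is odd for our two tops and even for their images, a contradiction.
\end{proof}

\section{Avoiding a given $(\aleph_0,\aleph_1)$-graph as a minor}\label{sec_avoid}

In this section we work in ZFC. We build $H$ so that its $\alpha$th top records the neighbourhoods of all vertices of $G$ with index at most $\alpha$. Any minor embedding must then send uncountably many vertices to tops that record their own neighbourhood. Two of these vertices will have more common neighbours than there are independent paths between their images.

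Listing the predecessors of each countable ordinal in a sequence is an old device of Sierpi\'nski; see Kubi\'s and Vejnar \cite{KV} for continuous and Lipschitz versions. Counting common neighbours against a finite separator also occurs in \cite[\S3]{Pitz}. Finally, as in the proof of \cite[Theorem~6.2]{BGP}, we use Fodor's Lemma \cite[III.6.14]{Kunen} in the following form: if $\varphi$ is an injection from a co-countable subset of $\w_1$ into $\w_1$, then $\varphi(\beta)\geq\beta$ for uncountably many $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm_avoid}]
Let $G$ have bipartition $(\N,\{b_\alpha\colon\alpha<\w_1\})$. For each $\alpha$, let $x_\alpha\in\N^\N$ list the neighbours of $b_\alpha$ without repetition. An infinite subset of $\N$ has uncountably many such lists, so we can choose the $x_\alpha$ to be distinct. Let $M_\alpha$ be an $\N\times\N$ matrix whose set of rows is $\{x_\beta\colon\beta\leq\alpha\}$, where rows may be repeated. These matrices have different sets of rows, and hence are distinct.

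Let $S$ be the countable tree whose $k$th level consists of all $k\times(k+2)$ matrices over $\N$, ordered by extension. Its root is the empty matrix. Write $M\rest k$ for the upper left $k\times(k+2)$ corner of an infinite matrix $M$. Then the sets
\[c_\alpha=\{M_\alpha\rest k\colon k\in\N\}\qquad(\alpha<\w_1)\]
are distinct branches of $S$. Let $H$ be the binary tree with tops that Observation~\ref{obs_binary} yields from $G(S,\{c_\alpha\colon\alpha<\w_1\})$.

Suppose that $G\preceq H$, with branch sets $V_v$. Only countably many of these meet the countable side of $H$, and each of the others, being connected, is a single top. Thus $V_{b_\beta}=\{c_{\varphi(\beta)}\}$ for all but countably many $\beta$, where $\varphi$ is injective.

\begin{myclaim*}
There are $i\in\N$ and $\beta\neq\gamma$ in the domain of $\varphi$ such that $x_\beta$ is row $i$ of $M_{\varphi(\beta)}$, $x_\gamma$ is row $i$ of $M_{\varphi(\gamma)}$, and $M_{\varphi(\beta)}\rest(i+1)=M_{\varphi(\gamma)}\rest(i+1)$.
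\end{myclaim*}

By Fodor's Lemma, uncountably many $\beta$ satisfy $\beta\leq\varphi(\beta)$. For each of them, choose $i$ such that $x_\beta$ is row $i$ of $M_{\varphi(\beta)}$. The pair $(i,M_{\varphi(\beta)}\rest(i+1))$ has only countably many possible values, so some value occurs twice. This proves the claim.

Let $k$ be largest with $M_{\varphi(\beta)}\rest k=M_{\varphi(\gamma)}\rest k$. Then $Z=c_{\varphi(\beta)}\cap c_{\varphi(\gamma)}$ has exactly $k+1$ elements. Since $k>i$, the common corner includes the first $k+2$ entries of row $i$. So $x_\beta$ and $x_\gamma$ agree in their first $k+2$ entries, which gives $k+2$ common neighbours of $b_\beta$ and $b_\gamma$ in $G$.

The branch set of each of these neighbours is connected and sends an edge to both $c_{\varphi(\beta)}$ and $c_{\varphi(\gamma)}$. By Observation~\ref{obs_separate}, it meets $Z$. But $k+2$ disjoint sets cannot all meet a set of size $k+1$.
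\end{proof}

\begin{myrem*}
This argument also conflicts with the preprint \cite{Switzer}, which asserts the consistency of an axiom $\mathsf{BA}_{\mathrm{Lip}}(\w^\w)$. That axiom provides, for any two $\aleph_1$-dense sets $X,Y\subseteq\N^\N$, an injection $X\to Y$ that preserves agreement on initial segments. It can be refuted as follows.

Given an $\aleph_1$-dense set $X=\{x_\alpha\colon\alpha<\w_1\}$, form the matrices $M_\alpha$ as above. Identify $S$ with $\N$, and alter finitely many entries of each sequence $(M_\alpha\rest k)_{k\in\N}$ to obtain an $\aleph_1$-dense set $Y=\{y_\alpha\colon\alpha<\w_1\}$. For any injection $x_\beta\mapsto y_{\varphi(\beta)}$, the same counting gives $i,\beta,\gamma$ as in the claim, together with an $n>i$ such that $y_{\varphi(\beta)}$ and $y_{\varphi(\gamma)}$ agree at positions $0,\dots,n$ and are unaltered from position $n$ on. If they first differ at position $k+1$, then $k\geq n$ and $M_{\varphi(\beta)}\rest k=M_{\varphi(\gamma)}\rest k$. So $x_\beta$ and $x_\gamma$ agree at positions $0,\dots,k+1$, while their images do not.
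\end{myrem*}

\section{Common subgraphs under Martin's Axiom}\label{sec_MA}

A partial order is \emph{ccc} if every uncountable subset has two elements with a common lower bound. Martin's Axiom says that in a ccc partial order, any family of fewer than $\cont$ dense sets is met by a filter \cite[III.3]{Kunen}. We also need the $\Delta$-System Lemma \cite[III.2.6]{Kunen}: every uncountable indexed family of finite sets has an uncountable subfamily in which any two members have the same intersection.

Our partial order approximates $T'$ and its embeddings together. To make it ccc, we allow each vertex only countably many images in each host. This idea is familiar from work on homeomorphisms between $\aleph_1$-dense sets \cite{BB,SW}, and is also used in \cite[\S4]{BGP}. The next lemma supplies the countable sets.

\begin{mylem}\label{lem_blocks}
In every $(\aleph_0,\aleph_1)$-graph $(A,B)$ there are disjoint non-empty countable sets $B_\alpha\subseteq B$, for $\alpha<\w_1$, such that every finite subset of $A$ with a common neighbour in one of them has a common neighbour in each of them.
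\end{mylem}

\begin{proof}
Call a finite subset of $A$ \emph{rich} if it has uncountably many common neighbours in $B$. In particular, the empty set is rich. Discard the common neighbours of all finite sets that are not rich. This removes only countably many vertices, and every finite set of neighbours of a remaining vertex of $B$ is rich. Now choose the $B_\alpha$ recursively, taking for each rich set one common neighbour that has been neither discarded nor put into an earlier $B_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_common}]
Let $T$ have bipartition $(A,B)$, where $B=\{b_\alpha\colon\alpha<\w_1\}$. Let $G_i$ have bipartition $(A^i,B^i)$, and choose sets $B^i_\alpha\subseteq B^i$ by Lemma~\ref{lem_blocks}. Call an embedding of a subgraph of $T$ into $G_i$ \emph{admissible} if it sends vertices of $A$ into $A^i$, and each $b_\alpha$ in its domain into $B^i_\alpha$.

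A condition $p$ of our partial order $\mathbb P$ consists of
\begin{itemize}
\item a finite subgraph $F_p$ of $T$, not necessarily induced,
\item a finite set $I_p\subseteq I$, and
\item an admissible embedding $e^i_p\colon F_p\to G_i$ for each $i\in I_p$.
\end{itemize}
Put $q\leq p$ if $F_q\supseteq F_p$, $I_q\supseteq I_p$ and $e^i_q\supseteq e^i_p$ for all $i\in I_p$. We write $A_p$ and $B_p$ for the two sides of $F_p$, and $N_p(b)$ for the neighbourhood of $b$ in $F_p$.

\begin{myclaim*}
$\mathbb P$ is ccc.
\end{myclaim*}

Given uncountably many conditions, we may assume by the $\Delta$-System Lemma that there are sets $R$ and $J$ with $B_p\cap B_q=R$ and $I_p\cap I_q=J$ for any two of them. There are only countably many possibilities for
\begin{enumerate}[label=(\alph*)]
\item\label{item_a} the sets $A_p$ and $\{N_p(b)\colon b\in B_p\}$,
\item\label{item_b} the map $b\mapsto N_p(b)$ on $R$, and
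\item\label{item_c} the restrictions of the maps $e^i_p$, for $i\in J$, to $A_p\cup R$.
\end{enumerate}
So two of our conditions, $p$ and $q$, agree on these data. Let $F=F_p\cup F_q$. By \ref{item_b}, the vertices of $B_p$ and of $B_q$ keep their neighbourhoods in $F$. It suffices to extend the given embeddings to an admissible embedding $F\to G_i$ for each $i\in I_p\cup I_q$.

For $i\in J$, take $e^i_p\cup e^i_q$. This is a function by \ref{item_c}, and it is injective because $A_p=A_q$ and the sets $B^i_\alpha$ are disjoint.

For $i\in I_p\setminus J$, we have to extend $e^i_p$ to each $b_\alpha\in B_q\setminus R$. By \ref{item_a}, we have $N_q(b_\alpha)=N_p(b_\beta)$ for some $b_\beta\in B_p$. The image of this set under $e^i_p$ has the common neighbour $e^i_p(b_\beta)\in B^i_\beta$. Hence it also has one in $B^i_\alpha$, and we send $b_\alpha$ there. The case $i\in I_q\setminus J$ is symmetric.

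\begin{myclaim*}
For all $v\in V(T)$, $i\in I$, $b\in B$ and $n\in\N$, the following sets are dense:
\[\{p\colon v\in V(F_p)\},\qquad\{p\colon i\in I_p\},\qquad\{p\colon b\in B_p\text{ and }|N_p(b)|\geq n\}.\]
\end{myclaim*}

Let $p$ be a condition. A new vertex $v$ can be added to $F_p$ as an isolated vertex. For each $j\in I_p$, send it to an unused vertex of $A^j$ if $v\in A$, and to any vertex of $B^j_\alpha$ if $v=b_\alpha$.

To add a new index $i$, map $A_p$ injectively into the neighbourhood of one vertex of $B^i_0$. Then send each $b_\alpha\in B_p$ to a common neighbour of this image in $B^i_\alpha$.

To raise the degree of $b\in B_p$, pick a neighbour $a\notin A_p$ of $b$ in $T$, and add the vertex $a$ and the single edge $ab$ to $F_p$. For each $j\in I_p$, send $a$ to an unused neighbour of $e^j_p(b)$. Both choices are possible because $b$ and $e^j_p(b)$ have infinite degree. This proves the claim.

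These are at most $\aleph_1+|I|<\cont$ dense sets, so some filter $\mathcal G$ meets them all. The graph $T'=\bigcup_{p\in\mathcal G}F_p$ contains every vertex of $T$, and each $b\in B$ has infinite degree in $T'$. For each $i\in I$, every finite subgraph of $T'$ lies in some $F_p$ with $p\in\mathcal G$ and $i\in I_p$. So the union of the corresponding maps $e^i_p$ embeds $T'$ into $G_i$. The last sentence of the theorem holds because we have only deleted edges.
\end{proof}

Taking a single host, we recover the fact that under MA+$\neg$CH every $(\aleph_0,\aleph_1)$-graph contains \emph{some} binary tree with tops. By \cite[Lemma~4.1]{BGP}, which the error does not affect, it even contains a spanning one. For this, a countable partial order is enough: apply the next observation with a binary tree with tops as one of the two graphs.

\begin{myobs}
Under MA+$\neg$CH, any two $(\aleph_0,\aleph_1)$-graphs have isomorphic spanning $(\aleph_0,\aleph_1)$-subgraphs.
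\end{myobs}

\begin{proof}
Let the bipartitions be $(A,\{b_\alpha\colon\alpha<\w_1\})$ and $(A',\{b'_\alpha\colon\alpha<\w_1\})$. A finite partial injection from $A$ to $A'$ can be extended to include any given point in its domain or range, or to send one more neighbour of $b_\alpha$ to a neighbour of $b'_\alpha$. So Martin's Axiom gives a bijection $\pi\colon A\to A'$ such that every set $\pi[N(b_\alpha)]\cap N(b'_\alpha)$ is infinite. Keep the edges $ab_\alpha$ and $\pi(a)b'_\alpha$ whenever both are present, and delete all others.
\end{proof}

\section{More on minimal obstructions}\label{sec_minimal}

It remains to combine the two theorems.

\begin{proof}[Proof of Corollary~\ref{cor_nominimal}]
Let $T$ and $G_i$, for $i\in I$, be $(\aleph_0,\aleph_1)$-graphs, where $|I|<\cont$. By Theorem~\ref{thm_avoid}, there are $(\aleph_0,\aleph_1)$-graphs $H_i$ with $G_i\not\preceq H_i$. By Theorem~\ref{thm_common}, some $(\aleph_0,\aleph_1)$-subgraph $T'$ of $T$ with the same sides embeds into every $H_i$. Then no $G_i$ is a minor of $T'$.

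For the first statement, take $T=G$ and let $G$ be the only member of the family. For the second, let $T$ be any binary tree with tops.
\end{proof}

Theorem~\ref{thm_avoid} excludes a least $(\aleph_0,\aleph_1)$-graph in ZFC, but our proof that there is no minimal one uses Martin's Axiom. We do not know whether that assumption can be removed.

\begin{myquest}
Does ZFC prove that every $(\aleph_0,\aleph_1)$-graph $G$ has an $(\aleph_0,\aleph_1)$-minor $G'$ with $G\not\preceq G'$?
\end{myquest}

\end{document}
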